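# Varieties of multiplicatively idempotent semirings with arbitrary addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Wang and L. Wang proved that every variety of multiplicatively idempotent semirings with commutative addition is finitely based. We remove the commutativity hypothesis and show that 49 identities beyond the axioms always suffice. Every such variety is generated by members of fourteen explicit families built from bands, together with some of seven semirings of order at most four. For commutative addition we determine the entire lattice of varieties.

## 1. Introduction

A *semiring* is an algebra $(S,+,\cdot)$ with two associative operations in which multiplication distributes over addition on both sides. Neither operation is assumed commutative. Let $\mathcal M$ be the variety of semirings satisfying $x^2\approx x$. Let $\mathsf{MI}\subseteq\mathcal M$ be defined by $x+y\approx y+x$, and let $\mathsf{IB}\subseteq\mathsf{MI}$ be defined by $2x\approx x$. A *band* is an idempotent semigroup.

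### Previous results

Ghosh, Pastijn and Zhao [6, 8] showed that $\mathsf{IB}$ has 78 subvarieties, all finitely based. The strongest previous result is that of A. Wang and L. Wang [13]: every subvariety of $\mathsf{MI}$ is finitely based. They note that their proof does not describe the subvariety lattice. Vechtomov and Petrov [11, 12] had shown that $\mathsf{MI}$ is locally finite and that this lattice is infinite, nonmodular and pseudocomplemented.

For noncommutative addition, Pastijn and Guo [9] treated the case in which addition is idempotent and also distributes over multiplication.

### New results

**Theorem A.** *Every subvariety of $\mathcal M$ is finitely based, and can be defined within $\mathcal M$ by at most $49$ identities. The subvariety lattice of $\mathcal M$ has no infinite descending chain and no infinite antichain. All subvarieties remain finitely based if a zero, a multiplicative identity, or both are added to the signature.*

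Here a *zero* is an additive identity that is multiplicatively absorbing. Write $T^0$ for the semiring $T$ with a new zero adjoined. For a band $H$, define the following members of $\mathcal M$.

* $A_\ell(H)$ and $A_r(H)$ have the multiplication of $H$, with $x+y=x$ and $x+y=y$ respectively.
* $\Pi_\ell(H)$ and $\Pi_r(H)$ have the operation of $H$ as addition, with $xy=x$ and $xy=y$ respectively.
* $K(H)=H\cup\{\infty\}$, where $\infty$ is multiplicatively absorbing and every sum equals $\infty$.
* $K_\ell(H)=K(H)\cup\{f\}$, where $f$ is multiplicatively absorbing, $f+x=x$ for all $x$, and $x+f=\infty$ for $x\ne f$. Reversing its addition gives $K_r(H)$.

These seven constructions, with or without a zero adjoined afterwards, are the fourteen *band constructions*. We write $1$ for the one-element band.

Let $M$ be the two-element semilattice with $x+y=xy$. Let $B$ be the left-zero band $\{a,b\}$ with an identity adjoined, with addition the join in the chain $a<1<b$. Let $C$ be $B$ with multiplication reversed. The seven *sporadic semirings* are the ring $\mathbb Z_2$ and $M,B,C,M^0,B^0,C^0$.

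**Theorem B.** *Every subvariety of $\mathcal M$ is generated by those of its members that are sporadic or have the form $F(H)$, where $F$ is a band construction and $H$ is a finite band.*

For a variety $\mathsf W\subseteq\mathcal M$ and a band construction $F$, put $\mathsf W_F=\{H:F(H)\in\mathsf W\}$. Write $K^0$ for the construction $H\mapsto K(H)^0$. Put $\mathsf W_0=\{T:T^0\in\mathsf W\}$, and let $m(\mathsf W)$ be the band variety generated by the multiplicative reducts of members of $\mathsf W$. Let $D$ be the two-element distributive lattice.

**Theorem C.** *Put $\varepsilon=1$ if $\mathbb Z_2\in\mathsf W$ and $\varepsilon=0$ otherwise. The map*
$$\mathsf W\longmapsto(\varepsilon,\ \mathsf W\cap\mathsf{IB},\ \mathsf W_K,\ \mathsf W_{K^0})$$
*is an isomorphism from the subvariety lattice of $\mathsf{MI}$ onto the componentwise ordered set of quadruples $(\varepsilon,\mathsf V,\mathsf U,\mathsf U')$, with $\varepsilon\in\{0,1\}$ and $\mathsf V$ a subvariety of $\mathsf{IB}$, such that:*

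1. *each of $\mathsf U,\mathsf U'$ is empty or a band variety containing all semilattices, and $\mathsf U'\subseteq\mathsf U$;*
2. *if $\mathsf U\ne\varnothing$, then $m(\mathsf V)\subseteq\mathsf U$;*
3. *if $\mathsf U'\ne\varnothing$, then $D\in\mathsf V$ and $m(\mathsf V_0)\subseteq\mathsf U'$.*

We do not use the main theorem of [13]. From that paper we take the use of doubling, of its Boolean-ring fibres, and of auxiliary band varieties. We also follow it in counting summands by evaluation in the semiring $K(1)^0$ of Chajda and Länger [3]. Our method is to take a minimal failure of an identity in a finite semiring and construct from it a divisor in which the identity still fails.

## 2. Preliminaries

We quote four results.

**(Q1)** Bands are locally finite and are semilattices of rectangular bands [7]. Thus the relation $a\preceq b\iff aba=a$ is a quasi-order, and $a\preceq bc$ if and only if $a\preceq b$ and $a\preceq c$. In a semiring, $\preceq$ and its strict part $\prec$ always refer to multiplication.

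**(Q2)** A semigroup is locally finite if it maps homomorphically onto a locally finite semigroup so that the preimage of each idempotent is locally finite [2].

**(Q3)** The lattice of band varieties satisfies the descending chain condition, and its antichains have at most three elements. This follows from its description in [1, 4, 5].

**(Q4)** The variety $\mathsf{IB}$ satisfies $xyxzx\approx xyzx$ [10]. Each of its subvarieties is generated by a subset of
$$L,\ R,\ D,\ M,\ B,\ C,\ L^0,\ R^0,\ M^0,\ B^0,\ C^0,$$
where $L$ and $R$ result from applying $\Pi_\ell$ and $\Pi_r$ to the two-element semilattice [6, 8]. This formulation, due to Polák, is recorded in [13, proof of Lemma 4.6]. Note that $D\cong A_\ell(1)^0$.

Every term expands to a *polynomial*, meaning a nonempty ordered sum of words. A summand or factor described as *absent* is simply omitted. Reversing either operation preserves $\mathcal M$, $\mathsf{IB}$ and the class of all semirings $F(H)$.

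Let $S\in\mathcal M$. Then $2x=(2x)^2=4x$. For $s=n(a+b)$ and $t=na+nb$, we have $sc=(a+b)(nc)=tc$ for every $c$, and similarly $cs=ct$. Hence $s=ss=ts=tt=t$. It follows that $x\mapsto2x$ and $x\mapsto3x$ are idempotent endomorphisms. Their images are subsemirings and multiplicative ideals.

The least semilattice congruence of the band $(2S,+)$ is compatible with multiplication, because multiplications are additive endomorphisms. The quotient $\overline S\in\mathsf{IB}$ is a homomorphic image of $S$. Write $a\sqsubseteq b$ if $\bar a+\bar b=\bar b$. This quasi-order is compatible with both operations. For each $k$, the elements $a\sqsubseteq k$ form a subsemiring that contains every summand of each of its members. By (Q1),
$$k+a+k=k\qquad(a,k\in2S,\ a\sqsubseteq k).$$
We use these facts without comment.

**Lemma 2.1.** *The following hold in $S$.*

**(a)** *If $s$ equals a sum in which $s$ occurs at least twice as a summand, then $s=3s$.*

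**(b)** *If $ac=c$ and $ay=a$, then $c+a=2c+cy+a$ and $a+c=a+cy+2c$.*

**(c)** *Let $b,k\in2S$ and $b\sqsubseteq k$. If $ak=k$, $ay=a$ and $by=b$, then $k+b+a=k+a$ and $a+b+k=a+k$.*

*Proof.* (a) Write $s=a+s+b$, where $s\sqsubseteq b$ and $a$ may be absent. Iterating gives $s=2a+s+2b$, so $s+k=s$ for $k=2b$. Then $2s+k=2s$, and $k=k+2s+k=k+2s$. Therefore $s=s+k=s+k+2s=3s$.

(b) We have $c+a=a(c+y)=a(c+y)^2=(c+a)c+(c+a)y=2c+cy+a$.

(c) Expanding $(b+a)(k+y)$ in two ways gives $bk+b+k+a=bk+k+b+a$. Add $k$ on the left and use $b,bk\sqsubseteq k$.

The second assertions of (b) and (c) follow by reversing addition. ∎

**Lemma 2.2.** *The variety $\mathcal M$ is locally finite.*

*Proof.* A finitely generated $S\in\mathcal M$ is additively generated by a finite multiplicative band. By (Q1) and (Q2), it suffices to prove that each fibre $\Phi=\{s:2s=e\}$ of doubling is additively locally finite.

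The fibre is a subsemiring. For $s,t\in\Phi$, put $u=s+t$ and $a=sts$. Since $2a=2s$,
$$sus=s+a=(s+a)^2=s+3a=s+2a+3a=3s+3a.$$
Thus $su=(sus)u\in3S$. Symmetrically $tu\in3S$, so $u=su+tu\in3S$. Consequently a sum of two or more elements $s_i\in\Phi$ equals the sum of the $3s_i$. These lie in $3\Phi$, which is an additive group of exponent at most two and hence is locally finite. ∎

A *divisor* of $S$ is a homomorphic image of a subsemiring. We recognise divisors by the following immediate principle.

**(R)** Let $X$ be a multiplicative subsemigroup of $S$, and let $\theta:X\to T$ be a multiplicative homomorphism whose image generates the semiring $T$. If the value of $x_1+\dots+x_k$ in $S$ determines $\theta(x_1)+\dots+\theta(x_k)$, then $T$ divides $S$.

For $\tau\subseteq\{\ell,r\}$, let $K_\tau$ denote $K,K_\ell,K_r,K^0$ when $\tau=\varnothing,\{\ell\},\{r\},\{\ell,r\}$ respectively. In the last case write $f$ for the zero. A sum in $K_\tau(H)$ equals $h\in H$ precisely when one summand is $h$ and all the others are $f$ and stand on sides of $h$ belonging to $\tau$. It equals $f$ precisely when all summands are $f$. Otherwise it equals $\infty$.

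## 3. Critical pairs

Call a divisor a *test divisor* if it belongs to $\mathsf{IB}$, or is isomorphic to $\mathbb Z_2$ or to some $F(H)$. In Sections 3–5 we prove the following.

**Theorem 3.1.** *A finite $S\in\mathcal M$ satisfies every identity that holds in all its test divisors.*

Theorem B follows from this, Lemma 2.2 and (Q4).

Let $\Theta$ be the set of identities holding in all test divisors of $S$. Call $(p,q)\in S^2$ *linked* if $p$ and $q$ are the values of the two sides of an identity in $\Theta$ under some assignment. Call it *bad* if in addition $p\ne q$. The linked relation is symmetric. By using a fresh variable, it is preserved by adding or multiplying by an element on either side. Linked elements have the same image in the test divisor $\overline S$.

A bad pair $(p,q)$ is *critical* if no bad pair has both entries $\prec p$, and one of the following holds:
$$\text{type I: }\ pq=qp=q;\qquad\qquad\text{type II: }\ pq=q,\ qp=p.$$

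Suppose a bad pair exists. For any bad pair $(a,b)$, one of $(a,ab)$ and $(b,ab)$ is bad. We can therefore choose a bad pair $(p,q)$ with $q\in pS\cup Sp$ and with $p$ minimal under $\preceq$. By the same observation, no bad pair has both entries $\prec p$. Reversing multiplication if necessary, assume $pq=q$. If $qp\ne p$, replace $q$ by $qp$. The result is a critical pair.

It thus suffices to show that critical pairs do not exist. Fix one, $(p,q)$. For $s\in pS$ we have $sp=psp$, so
$$sp=p\iff p\preceq s,\qquad\text{and in that case }st=t\text{ for all }t\in pS.\tag{3.1}$$
The subsemiring $pSp$ has multiplicative identity $p$, and its other elements are $\prec p$. Define
$$\Lambda_\ell=\{a\in pSp\setminus\{p\}:a+p=p\},\qquad
\Lambda_r=\{a\in pSp\setminus\{p\}:p+a=p\}.$$

**Lemma 3.2.** *Let $\delta\in\{\ell,r\}$.*

**(a)** *If $a\in pSp\setminus\{p\}$, then $aq=qa=a$. A sum of elements of $pSp$ equals $p$ only if some summand equals $p$.*

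**(b)** *A sum of elements of $pSp\setminus\{p\}$ lies in $\Lambda_\delta$ if and only if every summand does.*

**(c)** *If $a\in\Lambda_\delta$, then $2a=a$ and $a\sqsubseteq p$. Moreover, $\Lambda_\delta$ contains every $b\in pSp$ with $b\preceq a$ and $b\sqsubseteq p$.*

*Proof.* (a) The pairs $(a,aq)$ and $(a,qa)$ are linked and have entries $\prec p$, so they are not bad. If $p=\sum a_i$ with all $a_i\in pSp\setminus\{p\}$, then $q=pq=\sum a_iq=p$, a contradiction.

For the remaining parts we may take $\delta=\ell$.

(b) Sufficiency is clear from (a). Conversely, suppose $(a_1+\dots+a_{k-1})+(a_k+p)=p$. By (a), the first bracket is not $p$, so the second is. Now use induction on $k$.

(c) Clearly $a\sqsubseteq p$. Multiplying $a+p=p$ by $a$ gives $2a=a$. For $b$ as stated, we have $b\ne p$, $b=bab\in2S$ and $b\sqsubseteq pap=a$. Hence $a=a+b+a$, and (b) applies. ∎

Let $G_\delta\in\Lambda_\delta$ be the sum of all elements of $\Lambda_\delta$, in any order. It is absent if $\Lambda_\delta$ is empty. Multiplying the defining equations by $s$ gives, whenever the relevant $G_\delta$ is present,
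$$G_\ell s+s=s,\qquad s+G_rs=s\qquad(s\in pS).\tag{3.2}$$

**Lemma 3.3.** *Assume $2p=p$ or $3p\ne p$. If a sum of elements of $pSp$ equals $p$, then the summands before the first $p$ lie in $\Lambda_\ell$, and those after the last $p$ lie in $\Lambda_r$. If $3p\ne p$, exactly one summand is $p$; in this case, moreover, no sum having $p$ as a summand lies in $\Lambda_\ell\cup\Lambda_r$.*

*Proof.* The last sentence follows from Lemmas 2.1(a) and 3.2(a). Write the given sum as $a+p+b$, displaying the first summand $p$, and suppose $a$ is present. If $2p=p$, then $2a=a$, so $a+p=p$. If $3p\ne p$, then $b$ is absent or different from $p$, and Lemma 3.2(a) gives $a+p=p$. Apply Lemma 3.2(b). The other side is symmetric. ∎

**Lemma 3.4.** *Let $t\in\{p,q\}$. Suppose $t=a+s$, where $s\in pS$, $sp=p$, and either $a$ is absent or $a\in pS$ and $ap\in\Lambda_\ell$. Then $t=G_\ell+s$. The statement with addition reversed holds for $G_r$.*

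*Proof.* We may assume $G=G_\ell$ is present. Since $Gt=G$, (3.2) gives $t=G+t$. This settles the case of absent $a$.

Otherwise $a=(ap)a\in2S$ and $a=aa\sqsubseteq ap\sqsubseteq G$. Also $Gs\sqsubseteq Gp=G$. Since $sa=a$,
$$a+Gs=a(a+Gs)+Gs(a+Gs)=a+aGs+G(a+s)=a+aGs+G.$$
Using (3.2) again,
$$t=G+a+Gs+s=G+(a+aGs)+G+s=G+s.\qquad∎$$

Choose polynomials with $(P\approx Q)\in\Theta$ and an assignment giving them the values $p,q$. Multiplying on the left by a fresh variable of value $p$, we may assume all their words have values in $pS$. In calculations inside $S$, words and variables stand for their values. Every word $w$ of $P$ or $Q$ satisfies $w\sqsubseteq p$, and hence $wp\sqsubseteq p$.

Call a variable $x$ *inner* if $p\preceq x$, and *outer* otherwise. Call a word *inner* if all its variables are inner, and *outer* otherwise. By (3.1), a word $w$ of $P$ or $Q$ is inner exactly when $wp=p$. Keeping the order of summands, we have
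$$\sum_{w\text{ in }P}wp=p,\qquad \sum_{w\text{ in }Q}wp=qp.\tag{3.3}$$
Thus $P$ has an inner word, and in type II so does $Q$.

Lemma 3.2(c) has the following consequence for words $w,w'$ of $P$ or $Q$:
$$\text{if every outer variable of }w'\text{ occurs in }w\text{ and }w'p\in\Lambda_\delta,\text{ then }wp\in\Lambda_\delta.\tag{3.4}$$

## 4. Comparing the first inner words

We work in either of two settings.

**(α)** $3p\ne p$. Put $\tau=\{\delta:\Lambda_\delta\ne\varnothing\}$ and
$$F=K_\tau,\qquad g=G_\ell G_r,\qquad\lambda(t)=G_\ell+t+G_r.$$
The element $g$ is absent if both factors are. For each $\delta\in\tau$ we have $g\sqsubseteq G_\delta$, and $g\in\Lambda_\delta$ by Lemma 3.2(c).

**(β)** $2p=p$ and $\Lambda_\ell\subseteq\Lambda_r$. Put
$$g=G_\ell,\qquad\lambda(t)=G_\ell+t+p.$$
If $g$ is absent, put $F=A_\ell$. Otherwise put $F(H)=A_\ell(H)^0$ and write $f$ for its zero.

In both settings, $g$ is present exactly when $f$ is. The following holds by Lemma 3.3 in (α), and directly in (β).

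**(∗)** *A sum of copies of $p$ and $g$ equals $p$, respectively $g$, if and only if the corresponding sum of copies of $1$ and $f$ in $F(1)$ equals $1$, respectively $f$.*

**Lemma 4.1.** *Let $(p,q)$ have type II, in setting (α) or (β). If the first inner words $U$ of $P$ and $V$ of $Q$ end in the same variable, then $\lambda(U)=\lambda(V)$.*

*Proof.* Let $n$ be the value of $U$. Write $V=v_1\cdots v_k$ and $s_i=v_i\cdots v_k$. Then $ns_k=n$ and, by (3.1), $ns_1=V$. Lemma 2.1(b), with $c=n$, $a=V$ and $y=s_i$, shows that
$$ns_i\sqsubseteq n+V\sqsubseteq p.$$
Fix $i<k$ and put $s=s_{i+1}$ and $v=v_i$. It suffices to prove $\lambda(ns)=\lambda(nvs)$.

*Step 1: absorption.* Let $X_0$ be the multiplicative semigroup generated by $n,v_i,\dots,v_k$. For $b\in X_0$ we have $p\preceq nb$, so
$$nbt=t\qquad(t\in pS).\tag{4.1}$$
We claim that
$$nbs\sqsubseteq p.\tag{4.2}$$
By (4.1), $nb=nw$ for a possibly empty word $w$ in $v_i,\dots,v_k$. Every variable $x$ of $s$ satisfies $n=nxn$. The identity in (Q4) therefore lets us delete all occurrences of $x$ from $w$ without changing the image of $nws$ in $\overline S$. What remains of $w$ is empty or a power of $v$. Since $ns,nvs\sqsubseteq p$, the claim follows.

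Let $X$ be the multiplicative semigroup generated by $X_0$ and $gn$, with $X=X_0$ if $g$ is absent. Since $g\prec p$, the set $O=X\setminus X_0$ consists exactly of the products involving $gn$. By (4.1), for $o\in O$ we have $no=gnb$ with $b\in X_0$. Hence, by (4.2),
$$nop=g,\qquad nos\in2S,\qquad nos\sqsubseteq g.\tag{4.3}$$

*Step 2: a test divisor.* Define a semigroup congruence on $X_0$ by
$$b\equiv b'\iff\lambda(nxbys)=\lambda(nxb'ys)\quad\text{for all }x,y,$$
where each of $x,y$ is in $X_0$ or absent. Put $H=X_0/{\equiv}$. Let $\theta:X\to F(H)$ send $b\in X_0$ to its class and $O$ to $f$. This is a multiplicative homomorphism whose image generates $F(H)$. We check the condition in (R).

Let $t=x_1+\dots+x_j$ be a sum of elements of $X$. By (4.1) and (4.3), $ntp$ is obtained by replacing the summands in $X_0$ by $p$ and those in $O$ by $g$. By (∗), the element $t$ therefore determines whether $\theta(x_1)+\dots+\theta(x_j)$ is $f$, is $\infty$, or lies in $H$.

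In the last case this sum equals $\theta(b)$, where $b$ is the first summand in $X_0$. For any $x,y$ as above, distributing gives
$$nxtys=c+nxbys+c'.$$
Here $c$ and $c'$, when present, lie in $2S$ and are fixed by right multiplication by $s$. If $c$ is present, so is $G_\ell$, and $c\sqsubseteq g\sqsubseteq G_\ell$ by (4.3). In (α) the same holds for $c'$ and $G_r$. In (β) we have $c'\sqsubseteq p$ by (4.2) and (4.3).

By (4.1), Lemma 2.1(c) applies with $a=nxbys$. It deletes $c$ and $c'$, giving
$$\lambda(nxtys)=\lambda(nxbys).$$
So $t$ determines $\theta(b)$. Thus $F(H)$ is a test divisor and satisfies $P\approx Q$.

*Step 3: evaluation.* Assign inner variables arbitrarily in $H$, and outer variables to $f$, or arbitrarily if $f$ is absent. By Lemma 3.3 and (3.3), $P$ and $Q$ take the values of $U$ and $V$. Hence $H$ satisfies $U\approx V$. As the words $s$ and $vs$ are suffixes of $V$, it also satisfies
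$$Us\approx V\approx Uvs.$$

Now assign each of $v_i,\dots,v_k$ its own class, and every other variable the class of $n$. Let $b\in X_0$ be the product obtained from $U$ by replacing those other variables by $n$. Then $b$ ends with $n$ followed by a possibly empty suffix of $U$, or else $b=n$. In either case $nb=n$. We have $bs\equiv bvs$, and therefore $\lambda(ns)=\lambda(nvs)$. ∎

## 5. Proof of Theorem 3.1

We derive a contradiction in each of three exhaustive cases.

### 5.1. The case $2p\ne p=3p$

Put $e=2p$. Every $s\in pS$ satisfies $3s=s$, and $2q=eq=e$ by Lemma 3.2(a). The subsemiring $\Gamma=\{s\in pS:2s=e\}$ is additively a group of exponent two. It is therefore a Boolean ring, and in particular is commutative. So $q=qp\in pSp$.

For $s\in\Gamma\cap pSp$, the equation $p=s+(s+p)$ and Lemma 3.2(a) give $s\in\{p,e\}$. In particular $q=e$.

On $\{s\in pSp:s\sqsubseteq p\}$ define $\varphi(s)=e+s+e\in\Gamma\cap pSp$. Then $\varphi(p)=p$, and $\varphi(s)=e$ for $s\ne p$ by Lemma 3.2(a). This map is additive, since
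$$\varphi(s+t)=3(e+s)+3(t+e)=e+s+(e+2s+2t+e)+t+e=\varphi(s)+\varphi(t).$$

Evaluate in the test divisor $\{e,p\}\cong\mathbb Z_2$, sending inner variables to $p$ and outer variables to $e$. Each word $w$ receives the value $\varphi(wp)$. By (3.3), $P$ and $Q$ receive the distinct values $p$ and $e$, a contradiction.

### 5.2. The case $3p\ne p$

We use setting (α). By Lemma 3.3, $P$ has exactly one inner word. Every word $w$ before it has $wp\in\Lambda_\ell$, and every word $w$ after it has $wp\in\Lambda_r$.

**Type II.** The same description applies to $Q$. Let $U,V$ be the two inner words. Applying Lemma 3.4 on both sides gives $p=\lambda(U)$ and $q=\lambda(V)$.

Let $Y=\{p,q\}$, a right-zero band. Apply (R) to $Y\cup\{g\}$, mapping $Y$ identically into $K_\tau(Y)$ and $g$ to $f$. For a sum $t$ of these elements, (∗) shows that $tp$ determines whether its image is $f$, is $\infty$, or lies in $Y$. In the last case the image is $t$ itself, because $g+q=(g+p)q=q$ for $\ell\in\tau$, and symmetrically for $r\in\tau$.

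Thus $K_\tau(Y)$ is a test divisor. Sending outer variables to $f$ shows that $Y$ satisfies $U\approx V$. So $U$ and $V$ end in the same variable, and Lemma 4.1 gives $p=q$, a contradiction.

**Type I.** By (∗) and (R), $K_\tau(1)$ is a test divisor. Send inner variables to $1$ and outer variables to $f$, or to $\infty$ if $\tau=\varnothing$. Then $P$, and hence $Q$, has value $1$. So $Q$ has exactly one inner word, and its other words stand on sides belonging to $\tau$.

We show that $b=wp\in\Lambda_\ell$ for every word $w$ of $Q$ preceding the inner word. Together with the symmetric statement and (3.3), this gives the contradiction $q=p$.

In $K_\tau(1)$, send inner variables to $1$, the outer variables of $w$ to $\infty$, and the rest to $f$. Then $Q$ has value $\infty$. So $P$ has an outer word all of whose outer variables occur in $w$. By (3.4), $b\in\Lambda_\ell\cup\Lambda_r$.

Suppose $b\in\Lambda_r\setminus\Lambda_\ell$. Since $\ell\in\tau$, we can form $c=bG_\ell b$. It lies in $\Lambda_\ell\cap\Lambda_r$ by Lemma 3.2(c). Map the multiplicative chain $\{p,b,c\}$ into $K_r(1)^0$ by
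$$p\mapsto1,\qquad b\mapsto f,\qquad c\mapsto0.$$
By Lemmas 3.2(b) and 3.3, a sum of these elements has image $1$, $f$ or $0$ exactly when it equals $p$, lies in $\Lambda_r\setminus\Lambda_\ell$, or lies in $\Lambda_\ell$, respectively. Otherwise its image is $\infty$. By (R), $K_r(1)^0$ is a test divisor.

In this divisor, send inner variables to $1$, the outer variables of $w$ to $f$, and the rest to $0$. Then $Q$ has value $\infty$. So some word of value $f$ precedes the inner word of $P$. Now (3.4) gives $b\in\Lambda_\ell$, contrary to assumption.

### 5.3. The case $2p=p$

Here $pS\subseteq2S$. We have $p+q+p=p$ and $q+p+q=q$. If $p+q=q+p=p$, then $q=p$. Reversing addition if necessary, assume $q+p\ne p$, and replace $q$ by $q+p$. This gives a critical pair of the same type with
$$p+q=p,\qquad q+p=q.\tag{5.1}$$
Whenever we change the critical pair, the notation of Section 3 is understood to refer to the new pair.

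We claim that
$$\text{every }a\in pSp\setminus\{p\}\text{ with }a\sqsubseteq p\text{ lies in }\Lambda_r.\tag{5.2}$$
Otherwise $z=p+a\ne p$ satisfies $z+p=p$. Multiplying on the right by $q$ gives $z+q=q$. Then $q=z+q=p+z+q=p+q=p$, which is false.

In particular, we are in setting (β). Let $Y$ be the multiplicative band $\{p,q\}$. If $g=G_\ell$ is present, Lemma 3.2(a) and (5.2) show that it is a zero for the subsemiring $\{p,q,g\}$. Whether or not $g$ is present, (5.1) now shows that
$$F(Y)\text{ is a test divisor.}\tag{5.3}$$

**Type I.** Here $Y$ is a semilattice with identity $p$. We show that $Q$ has an inner word, and that $wp\in\Lambda_\ell$ for every word $w$ preceding its first inner word. Then (3.3) expresses $q$ as a sum beginning with $p$. This gives $q=p+q=p$, a contradiction.

Suppose $\Lambda_\ell=\varnothing$. Then $P$ begins with an inner word. Sending inner variables to $p$ and outer variables to $q$ in $A_\ell(Y)$ shows that $Q$ does too.

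Otherwise evaluate in $A_\ell(Y)^0$. Sending inner variables to $p$ and outer variables to zero shows that $Q$ has an inner word. Let $w$ precede the first one. Send inner variables to $p$, the outer variables of $w$ to $q$, and the rest to zero. Then $Q$, and hence $P$, has value $q$. So a word of value $q$ precedes the first inner word of $P$. Lemma 3.3 and (3.4) give $wp\in\Lambda_\ell$.

**Type II.** Put
$$N=\{n\in pS:np=p,\ n\sqsubseteq p\}.$$
This is a subsemiring with right-zero multiplication. It contains $p$, $q$ and all inner words of $P$ and $Q$.

*Subcase 1: $n+p=n+q$ for all $n\in N$.* Let $U,V$ be the first inner words. Evaluating in (5.3), as in Step 3 of Lemma 4.1, shows that the right-zero band $Y$ satisfies $U\approx V$. So these words end in the same variable.

If $a$ is the sum of the words before $U$, then $p=a+(U+p)$ by additive idempotence. Lemmas 3.3 and 3.4 give $p=G_\ell+U+p$. Likewise $q=G_\ell+V+q$. Lemma 4.1 now gives the contradiction
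$$p=G_\ell+U+p=G_\ell+V+p=G_\ell+V+q=q.$$

*Subcase 2: $n+p\ne n+q$ for some $n\in N$.* The pair $(n+p,n+q)$ is critical of type II and defines the same set $N$. It satisfies (5.1), because $p+n+q=p+n+q+p=p$ and, symmetrically, $q+n+p=q$. Passing to this pair, we may assume
$$n+p=p,\qquad n+q=q.\tag{5.4}$$

First we show that
$$\text{every }a\in pSp\setminus\{p\}\text{ with }a\sqsubseteq p\text{ also lies in }\Lambda_\ell.\tag{5.5}$$
Suppose $z=a+p\ne p$. Since $p+z=p$, we have $n+zn=n$. For $s\in\{p,q\}$ put $t=zn+s$. Then $tp=z+p=z$, so Lemma 3.2(a) gives
$$t=tpt=zt=zn+z.$$
Hence $s=n+s=n+t=n+z$ for both choices of $s$. This is impossible, proving (5.5).

Next let $y$ be an inner variable. Lemma 2.1(c), with $a=ny$, $b=py$ and $k=qy$, gives $(n+p+q)y=(n+q)y$. By (5.1) and (5.4), this says
$$py=qy.\tag{5.6}$$

Suppose $p=c+w+c'$, where $w$ is an inner word ending in $y$, and $c,c'\in pS$ may be absent. By Lemma 2.1(b),
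$$p=c+(cy+w+c'y)+c'=c+py+c'.$$
The same holds for $q$. Define $\mu(w)=py$ for an inner word $w$ of $P$ or $Q$ ending in $y$, and $\mu(w)=w$ for an outer word. Replacing the inner words one at a time and using (5.6), we obtain
$$p=\sum_{w\text{ in }P}\mu(w),\qquad q=\sum_{w\text{ in }Q}\mu(w).\tag{5.7}$$
In particular $\mu(w)\in N$ for inner $w$.

Suppose there are no outer words. Evaluate in the test divisor $N=\Pi_r((N,+))$, sending each variable $y$ that ends a word to $py$ and the other variables to $p$. Then (5.7) gives $p=q$, a contradiction.

Otherwise (5.2) and (5.5) show that $G=G_\ell$ is present and lies in $\Lambda_\ell\cap\Lambda_r$. They also show that every outer word satisfies $w=ww\sqsubseteq wp\sqsubseteq G$. On $\{s\in pS:s\sqsubseteq p\}$ define $\psi(s)=G+s+G$. Since $Gt+t=t=t+Gt$ for all $t\in pS$, we have
$$G+s=G+s+G+Gs,\qquad s'+G=Gs'+G+s'+G.$$
Adding these equations and using $Gs,Gs'\sqsubseteq G$ gives $\psi(s+s')=\psi(s)+\psi(s')$. Moreover, $\psi$ fixes $p$ and $q$ and sends every outer word to $G$.

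The set $N'=\psi(N)$ is a subsemiring of $N$, and $G\notin N$. For $t\in N'$ we have
$$G+t=t+G=t,\qquad Gt=tG=G.$$
Thus $N'\cup\{G\}\cong\Pi_r((N',+))^0$ is a test divisor. Send outer variables to $G$, each variable $y$ that ends an inner word to $\psi(py)$, and the remaining variables to $p$. Every word $w$ receives the value $\psi(\mu(w))$. By (5.7), $P$ and $Q$ receive the distinct values $p$ and $q$.

This last contradiction proves Theorem 3.1 and Theorem B. ∎

## 6. Proof of Theorem A

For an identity $\sigma$ and a band construction $F$, let $\mathsf U_F(\sigma)$ be the class of bands $H$ such that $F(H)$ satisfies $\sigma$. Fix which variables are sent to which adjoined elements, and send the others into $H$. Each side of $\sigma$ then evaluates either to an adjoined element or to the value in $H$ of a word. That element or word is independent of $H$ and of the remaining assignment. Hence $\mathsf U_F(\sigma)$ is empty or a band variety.

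Let $\mathsf W\subseteq\mathcal M$ be a variety. Then $\mathsf W_F$ is the intersection of the classes $\mathsf U_F(\sigma)$ over all identities $\sigma$ of $\mathsf W$. By (Q3), this family has at most three minimal members, and every member contains a minimal one. So at most three identities of $\mathsf W$ give the same intersection.

Choose such identities for each of the fourteen constructions. For each sporadic semiring outside $\mathsf W$, also choose an identity of $\mathsf W$ that it fails. These at most $14\cdot3+7=49$ identities define within $\mathcal M$ a variety containing exactly the same sporadic semirings and semirings $F(H)$ as $\mathsf W$. By Theorem B, that variety is $\mathsf W$.

Theorem B also shows that recording the fourteen classes $\mathsf W_F$ and the sporadic members of $\mathsf W$ is an order embedding. By (Q3), its target is a finite product of well-quasi-ordered sets. It therefore has no infinite descending chain or antichain.

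Finally, suppose constants are added. Modulo the axioms, every identity is equivalent to a constant-free one, as follows.

* Each term reduces to $0$ or to a term without $0$. The identity $P\approx0$ is equivalent to $P\approx Pz$, with $z$ fresh.
* To eliminate $1$, expand both sides as sums of words and copies of $1$. Replace each variable $x$ by $exe$ and each summand $1$ by $e$, with $e$ fresh. The new identity follows from the old by substitution and left multiplication by $e$. Setting $e=1$ recovers the old one.

By what we have proved, any set of constant-free identities is equivalent, modulo the axioms of $\mathcal M$, to a finite set. ∎

## 7. Proof of Theorem C

Among the generators in Theorem B, those with commutative addition are $\mathbb Z_2$, members of $\mathsf{IB}$, and the semirings $K(H)$ and $K(H)^0$. Hence the map in Theorem C is an order embedding. To determine its image, we use two criteria that follow directly from the definitions.

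* $K(H)$ satisfies $P\approx Q$ if and only if either both polynomials have at least two summands, or both are words in exactly the same variables and $H$ satisfies $P\approx Q$.
* $T^0$ satisfies $P\approx Q$ if and only if, for every set of variables, deleting all words that meet this set leaves either two empty sums or an identity of $T$.

**Necessity.** The first criterion shows that a nonempty $\mathsf W_K$ contains all semilattices and $m(\mathsf W\cap\mathsf{IB})$. The second shows that $\mathsf W_0$ is empty or a variety. We have
$$(\mathsf W_0)_K=\mathsf W_{K^0},\qquad \mathsf W_0\cap\mathsf{IB}=(\mathsf W\cap\mathsf{IB})_0,$$
so the first observation can also be applied to $\mathsf W_0$. Finally, $K(H)^0$ contains both $K(H)$ and $\{0,\infty\}\cong D$. This proves conditions 1–3.

**Sufficiency.** Given a quadruple satisfying 1–3, let $\mathsf W$ be generated by $\mathsf V$, the $K(H)$ with $H\in\mathsf U$, the $K(H)^0$ with $H\in\mathsf U'$, and $\mathbb Z_2$ if $\varepsilon=1$. Each coordinate of $\mathsf W$ is at least the prescribed one. We prove the reverse inequalities in turn.

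*First coordinate.* If $\varepsilon=0$, all generators satisfy $3x\approx2x$, so $\mathbb Z_2\notin\mathsf W$.

*Second coordinate.* The image of each generator under doubling lies in $\mathsf V$, by condition 3. So $\mathsf W$ satisfies $2P\approx2Q$ whenever $\mathsf V$ satisfies $P\approx Q$. Hence $\mathsf W\cap\mathsf{IB}=\mathsf V$.

*Third coordinate.* If $\mathsf U=\varnothing$, all generators satisfy $3x\approx x$, which fails in every $K(H)$. Otherwise every identity of $\mathsf U$ has the same variables on both sides, and it holds in all generators by conditions 1 and 2. Thus $\mathsf W_K=\mathsf U$.

*Fourth coordinate.* If $\mathsf U'=\varnothing$, all generators satisfy $3(x+y)\approx x+y$, which fails in every $K(H)^0$. Otherwise let $u\approx v$ be an identity of $\mathsf U'$. Its sides have the same variables. With $z$ fresh, consider
$$u+2uzu+2vzv\ \approx\ v+2uzu+2vzv.\tag{7.1}$$

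This identity holds in every $K(H)$. The identity $u\approx v$ itself holds in $\mathbb Z_2$, in $M$, in $K(H)^0$ for $H\in\mathsf U'$, and, by condition 3, in every $T^0\in\mathsf V$. In $L,R,B,C$, either $u=v=1$, or both sides of (7.1) equal $u+v$. By (Q4), $\mathsf W$ therefore satisfies (7.1).

Setting $z=0$ shows that every band in $\mathsf W_{K^0}$ satisfies $u\approx v$. Hence $\mathsf W_{K^0}=\mathsf U'$. ∎
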